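\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Self-normalised Bennett inequalities\\ without bounded increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
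We prove a time-uniform self-normalised Bennett inequality for every square-integrable martingale in a separable Hilbert space. Let $X_i$ be the increments, $V_n$ the predictable covariance and $h$ the Bennett rate function. For $\rho>0$, put $v_n(u)=\ip{u}{(V_n+\rho I)u}$, $\ell_n=\frac12\log\det(I+\rho^{-1}V_n)$ and $S_n(u,b)=\sum_{i\le n}\min\{\ip{u}{X_i},b\}$. We show that
\[
\sup_{u\ne0,\ b>0}\exp\bigg\{\frac{v_n(u)}{b^2}\,h\bigg(\frac{b\,(S_n(u,b)-b\ell_n)_+}{v_n(u)}\bigg)-\ell_n\bigg\}
\]
is dominated by a nonnegative supermartingale started at one, and that this fails for every smaller multiple of the shift $b\ell_n$. Freedman's rate therefore holds simultaneously over time, direction and truncation level. In particular, with probability at least $1-e^{-y}$ and at all times, the martingale obeys the Gaussian log-determinant bound, with its exact constants, once increments of total weight at most $(y+4\ell_n)/3$ are removed.

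We also extend Janz's ellipsoidal Bennett supermartingale, and his regularised law of the iterated logarithm, to unbounded increments. For increments bounded by one, we obtain a directional Bernstein inequality whose range term is $(1/3+\epsilon)y$ plus an iterated logarithm.
\end{abstract}

\section{Introduction}

Consider a square-integrable real martingale $(M_n)$ started at zero, with increments $X_n$ and predictable variance $V_n$, and put
\[
h(x)=(1+x)\log(1+x)-x,\qquad x\ge0.
\]
If $X_n\le b$ almost surely, the Bennett--Freedman inequality \cite{bennett,freedman} gives, for $v>0$ and $y\ge0$,
\[
\Pb\Big(\exists n:\ V_n\le v\ \text{ and }\ \frac{v}{b^2}\,h\Big(\frac{b\,(M_n)_+}{v}\Big)>y\Big)\le e^{-y}.
\]
The variance level $v$ and the range $b$ must be chosen before the martingale is observed. For a vector martingale, so must the direction onto which it is projected. Our aim is to choose all three afterwards.

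Let the martingale now take values in a separable Hilbert space, with predictable covariance $V_n$. For $\rho>0$, write
\[
v_n(u)=\ip{u}{(V_n+\rho I)u},\qquad R_n=\norm{(V_n+\rho I)^{-1/2}M_n},\qquad \ell_n=\tfrac12\log\det(I+\rho^{-1}V_n).
\]
For conditionally Gaussian increments, $R_n\le\sqrt{2(y+\ell_n)}$ for all $n$ with probability at least $1-e^{-y}$ \cite{delapena,abbasi,oliveira}. Janz \cite{janz} recently found a Bennett analogue. He proved that if $\norm{X_n}\le1$, then $\exp\{\rho h(R_n/\sqrt\rho)-\ell_n\}$ is a supermartingale. In Bernstein form, the resulting bound in the direction $u$ is
\begin{equation}\label{eq:janz}
\ip{u}{M_n}\le\sqrt{2v_n(u)(y+\ell_n)}+\frac{y+\ell_n}{3}\sqrt{\frac{v_n(u)}{\rho}}.
\end{equation}
Here $\sqrt{v_n(u)/\rho}$ plays the role of $b$. This quantity grows with the variance, so even on the real line the Freedman boundary is lost once $V_n\gg\rho$.

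Our main result, Theorem~\ref{thm:main}, removes the boundedness assumption and restores Freedman's rate in every direction. It implies that, with probability at least $1-e^{-y}$, for all $n$ and $u$,
\begin{equation}\label{eq:intro}
\ip{u}{M_n}\le\sqrt{2v_n(u)(y+\ell_n)}+\frac{y+4\ell_n}{3}\,\max_{i\le n}\ip{u}{X_i}_+ .
\end{equation}
The range is now the largest increment that has actually occurred in the direction $u$. There is no union bound, dimension factor or iterated logarithm. The only price is the change from $\ell_n/3$ to $4\ell_n/3$, and at the level of supermartingales this price is exact (Proposition~\ref{prop:sharp}).

Other self-normalised Bennett and Bernstein inequalities fall into two groups. The first treats martingale transforms with bounded or light-tailed scalar noise \cite{faury,zhougu,zhao,ziemann,akhavan,martinez}. The second starts from exponential bounds in each direction and uses covering or variational arguments in finite dimensions \cite{whitehouse,chugg}. In both, a range or tail condition is fixed in advance. Truncation at a fixed level is a classical way around such conditions \cite{fuk}. For independent vectors, truncation and trimming are known to give sub-Gaussian estimates uniformly over directions \cite{catonigiulini,lugosi}.

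We prove three further results. Theorem~\ref{thm:ellipsoid} shows that Janz's potential, with $\rho^{-1/2}$ replaced by the largest realised normalised increment, remains a supermartingale for unbounded increments. His main theorem is a special case. Corollary~\ref{cor:lil} is an upper law of the iterated logarithm (LIL) under a pathwise condition on the increments. Finally, when $\norm{X_n}\le1$, Corollary~\ref{cor:bounded} removes both $\sqrt{v_n(u)/\rho}$ and the linear dependence on $\ell_n$ from the range term of \eqref{eq:janz}.

\section{Preliminaries}

\subsection{Martingales and conditional covariance}
Throughout, $\cH$ is a separable real Hilbert space and $(M_n,\cF_n)_{n\ge0}$ is a martingale in $\cH$ with $M_0=0$. Its increments $X_n=M_n-M_{n-1}$ satisfy $\E\norm{X_n}^2<\infty$. Nothing more is assumed unless stated. With $(x\otimes x)u=\ip{x}{u}x$, set
\[
W_n=\E[X_n\otimes X_n\mid\cF_{n-1}],\qquad V_n=\sum_{i=1}^nW_i,\qquad A_n=V_n+\rho I .
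\]
The operators $W_n$ and $V_n$ are positive and trace-class. We keep the notation $v_n(u)$, $R_n$, $\ell_n$ of the introduction, and define
\[
S_n(u,b)=\sum_{i=1}^n\min\{\ip{u}{X_i},b\},\qquad \Lambda_n=\max_{i\le n}\norm{A_n^{-1/2}X_i}.
\]
When $\rho$ varies, we add it as a second subscript.

\subsection{The log-determinant correction and the Bennett rate}
For positive trace-class $V$, write $\ell(V)=\frac12\log\det(I+\rho^{-1}V)$, where $\det$ is the Fredholm determinant. This determinant is multiplicative and continuous in trace norm \cite[Ch.~3]{simon}. The operator $\Omega_n=A_n^{-1/2}W_nA_n^{-1/2}$ satisfies $I-\Omega_n=A_n^{-1/2}A_{n-1}A_n^{-1/2}$. Hence $\norm{\Omega_n}_{\rm op}<1$ and
\begin{equation}\label{eq:logdet}
\ell_n-\ell_{n-1}=-\tfrac12\log\det(I-\Omega_n)\ge\tfrac12\tr\Omega_n=\tfrac12\E\big[\norm{A_n^{-1/2}X_n}^2\mid\cF_{n-1}\big].
\end{equation}

Let $\psi(s)=e^s-1-s$ and $\phi(s)=\psi(s)/s^2$, with $\phi(0)=1/2$. We use the standard facts that $\phi$ is increasing on $\R$ and that
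\[
h(x_+)=\sup_{s>0}\{sx-\psi(s)\},\qquad h^{-1}(x)\le\sqrt{2x}+\frac x3,\qquad \frac1{2\phi(s)}\ge1-\frac s3\quad(s\ge0).
\]

\section{Fixed-regularisation Bennett inequalities}

We first state the main theorem, its tail bounds and its sharpness. The ellipsoidal potential, comparisons with earlier inequalities and two applications follow.

For $\alpha\ge0$, define the directional Bennett potential
\[
U_n^\alpha=\sup_{u\ne0,\ b>0}\exp\bigg\{\frac{v_n(u)}{b^2}\,h\bigg(\frac{b\,(S_n(u,b)-\alpha b\ell_n)_+}{v_n(u)}\bigg)-\ell_n\bigg\}.
\]

\begin{theorem}\label{thm:main}
Let $(M_n)$ be a square-integrable martingale in $\cH$ with $M_0=0$, and let $\rho>0$. There is a nonnegative supermartingale $(\cZ_n)_{n\ge0}$ with $\cZ_0=1$ such that $U_n^1\le\cZ_n$ for every $n$.
\end{theorem}

The supermartingale is explicit and is constructed in Section~\ref{sec:proof-main}. The supremum over $u$ and $b$ is not a concave problem. We embed it in a concave one by writing $\psi$ as an integral of squares and giving each square its own vector parameter. The value of the enlarged problem then satisfies a one-step quadratic bound for increments of every size.

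\begin{corollary}\label{cor:bennett}
For every $\rho>0$ and $y\ge0$,
\[
\Pb\bigg(\exists n\ge1,\ u\ne0,\ b>0:\ \frac{v_n(u)}{b^2}\,h\bigg(\frac{b\,(S_n(u,b)-b\ell_n)_+}{v_n(u)}\bigg)>y+\ell_n\bigg)\le e^{-y}.
\]
\end{corollary}

\begin{proof}
On this event $\sup_n\cZ_n>e^y$. Apply Ville's inequality.
\end{proof}

The Bernstein relaxation has a geometric form, which says that a few increments account for any failure of the Gaussian bound.

\begin{corollary}\label{cor:bernstein}
Let $\rho>0$, $y\ge0$ and $k_n=(y+4\ell_n)/3$. With probability at least $1-e^{-y}$, the following hold for all $n\ge1$.
\begin{enumerate}
\item[(i)] For all $u\in\cH$ and $b>0$, we have $S_n(u,b)\le\sqrt{2v_n(u)(y+\ell_n)}+k_nb$.
\item[(ii)] There are weights $w_1,\dots,w_n\in[0,1]$ with $\sum_iw_i\le k_n$ such that
\[
\Big\lVert(V_n+\rho I)^{-1/2}\sum_{i=1}^n(1-w_i)X_i\Big\rVert\le\sqrt{2(y+\ell_n)}.
\]
\item[(iii)] Inequality \eqref{eq:intro} holds for all $u$, and $R_n\le\sqrt{2(y+\ell_n)}+k_n\Lambda_n$.
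\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Corollary~\ref{cor:bennett} and the bound on $h^{-1}$. Let $\mathcal W$ be the set of weights allowed in (ii). Since $\ip{u}{M_n}=S_n(u,b)+\sum_i(\ip{u}{X_i}-b)_+$, part (i) and linear programming duality give
\[
\ip{u}{M_n}-\sqrt{2v_n(u)(y+\ell_n)}\le\inf_{b>0}\Big\{k_nb+\sum_i(\ip{u}{X_i}-b)_+\Big\}=\max_{w\in\mathcal W}\sum_iw_i\ip{u}{X_i}.
\]
Thus no hyperplane strictly separates $M_n$ from the closed convex set
\[
\Big\{x:\norm{A_n^{-1/2}x}\le\sqrt{2(y+\ell_n)}\Big\}+\Big\{\sum_iw_iX_i:w\in\mathcal W\Big\}.
\]
So $M_n$ belongs to this set. This is (ii), and (iii) follows from it.
\end{proof}

\begin{remark}[A version without the shift]\label{rem:noshift}
The same proof shows that the shift can be exchanged for a second copy of $\ell_n$. With probability at least $1-e^{-y}$, for all $n$, $u\ne0$ and $b>0$,
\[
\frac{v_n(u)}{b^2}\,h\bigg(\frac{b\,S_n(u,b)_+}{v_n(u)}\bigg)\le y+\log\det(I+\rho^{-1}V_n).
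\]
\end{remark}

The rate $h$ in Theorem~\ref{thm:main} cannot be increased, since it is the Poisson large-deviation rate and $\ell_n$ is only logarithmic in $V_n$ on the real line. The coefficient of $\ell_n$ outside $h$ cannot be lowered either. As in \cite{janz}, take $X_1=\pm\epsilon$ with equal probabilities. For $u=\operatorname{sign}X_1$ and $b=\epsilon$, both the Bennett term and $\ell_1$ equal $\epsilon^2/(2\rho)+o(\epsilon^2)$.

One might still hope to drop the shift while keeping that coefficient. The next result, proved in Appendix~\ref{app:sharp}, rules this out.

\begin{proposition}[Sharpness of the shift]\label{prop:sharp}
Let $\cH$ be infinite-dimensional and $\rho=1$.
\begin{enumerate}
\item[(i)] For every $\alpha\in[0,1)$, there are a martingale with bounded increments and a time $N$ such that $\E U_N^\alpha>1$. Hence Theorem~\ref{thm:main} holds for $U^\alpha$ if and only if $\alpha\ge1$.
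\item[(ii)] Let $C\in[0,1)$ and $D,K>0$. For all large $y$, there are a martingale with independent bounded increments and a time $n$ such that
\[
\Pb\Big(\exists u\in\cH,\ b>0:\ S_n(u,b)>\sqrt{2v_n(u)(y+\ell_n)}+b(Dy+C\ell_n)\Big)>Ke^{-y}.
\]
\end{enumerate}
\end{proposition}

For the tail bound in Corollary~\ref{cor:bernstein}(i) taken on its own, the best coefficient of $b\ell_n$ thus lies in $[1,4/3]$. We do not determine it.

\subsection{The ellipsoidal potential}
No shift is needed if the range is measured in the ellipsoidal norm in force when each increment arrives.

\begin{theorem}\label{thm:ellipsoid}
Let $\rho,\beta_0>0$ and $\beta_n=\max\{\beta_{n-1},\norm{A_n^{-1/2}X_n}\}$. Then
\[
\exp\big\{\beta_n^{-2}h(\beta_nR_n)-\ell_n\big\},\qquad n\ge0,
\]
is a nonnegative supermartingale started at one.
\end{theorem}

If $\norm{X_n}\le1$ and $\beta_0=\rho^{-1/2}$, then $\beta_n=\rho^{-1/2}$ for all $n$, and this is the main theorem of \cite{janz}. Any smaller $\beta_0$ gives a supermartingale that dominates Janz's on every path, because $\beta^{-2}h(\beta r)$ is nonincreasing in $\beta$. The proof, in Section~\ref{sec:proof-ellipsoid}, uses two lemmas from \cite{janz}. Our other proofs are independent of that paper.

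\subsection{Comparison with related self-normalised inequalities}

\paragraph{Bounded increments.}
Suppose that $\norm{X_n}\le1$. For a unit vector $u$, the boundary \eqref{eq:intro} is smaller than \eqref{eq:janz} whenever $v_n(u)>16\rho$. The ratio of the range terms is at most $4\sqrt{\rho/v_n(u)}$. When $v_n(u)$ is close to $\rho$, the boundary \eqref{eq:janz} can be the smaller one, by at most $\ell_n$. Theorem~\ref{thm:ellipsoid} has no such loss.

In $\R^d$, Corollary~\ref{cor:bernstein}(iii) gives
\[
R_n\le\sqrt{2(y+\ell_n)}+\frac{y+4\ell_n}{3\sqrt{\rho+\lambda_{\min}(V_n)}}.
\]
For fixed $\rho,y$ and $V_n\asymp nI$, this is $(1+o(1))\sqrt{d\log n}$, whereas the fixed-$\rho$ Bennett threshold of \cite{janz} has order $\log n/\log\log n$. Mixing over $\rho$ as in \cite{janz} allows $\rho$ to be of the order of $\ip{u}{V_nu}$. This adds an iterated logarithm and still trades one constant against the other: the variance term of \eqref{eq:janz} is sharp only for $\rho\ll\ip{u}{V_nu}$, and the range term only for $\rho\gg\ip{u}{V_nu}$.

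\paragraph{Martingale transforms.}
Range terms involving normalised increments appear in the finite-dimensional inequalities of Zhou and Gu \cite{zhougu} and Zhao et al.\ \cite{zhao}. These assume bounded noise, normalise by the design matrix, and have larger numerical constants and logarithmic factors. The quantity $\Lambda_n$ normalises every past increment by the current covariance, so it can tend to zero.

\paragraph{Directional sub-$\psi$ processes.}
The range term of Whitehouse, Wu and Ramdas \cite{whitehouse} also decays with $\lambda_{\min}(V_n)$, but their bound depends on the dimension and the condition number. Chugg and Ramdas \cite{chugg} obtain determinant-based bounds in $\R^d$. Under second moments alone, their normaliser is $\frac13\sum_iX_i\otimes X_i+\frac23V_n$, so a single large increment enters the bound multiplied by a factor of order at least $\sqrt y$. In Corollary~\ref{cor:bernstein}(ii), it contributes at most its own size.

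\subsection{Applications and scope}

\begin{example}[Regression with heavy-tailed noise]
Let $X_i=\epsilon_ix_i$ be square-integrable, with $x_i$ predictable and $\epsilon_i$ conditionally centred. With probability at least $1-e^{-y}$, for all $n$,
\[
R_n\le\sqrt{2(y+\ell_n)}+k_n\max_{i\le n}|\epsilon_i|\,\norm{A_n^{-1/2}x_i}.
\]
Suppose that $\cH=\R^d$, $V_n\asymp nI$ and $\sup_i\E\norm{X_i}^p<\infty$ for some $p>2$. Then the last term tends to zero almost surely, by the Borel--Cantelli lemma. The boundary exceeds the Gaussian one by $o(1)$, although the noise need not have any exponential moment.
\end{example}

\begin{example}[Countable alphabets]
Let $Y_i$ be $\mathbb N$-valued with conditional mass function $p_i$, and let $X_i=e_{Y_i}-p_i$ in the space of square-summable sequences. Take $u=\pm\mathbf 1_F$ and $b=1$ in Corollary~\ref{cor:bernstein}(i). Simultaneously for all $n$ and all finite $F\subset\mathbb N$,
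\[
\Big|\sum_{i=1}^n\big(\mathbf 1\{Y_i\in F\}-p_i(F)\big)\Big|\le\sqrt{2\Big(\rho|F|+\sum_{i=1}^np_i(F)(1-p_i(F))\Big)(y+\ell_n)}+\frac{y+4\ell_n}3 .
\]
The range term does not depend on $F$. The one obtained from \eqref{eq:janz} is at least $\sqrt{|F|}\,(y+\ell_n)/3$.
\end{example}

\section{Mixing over scales}

We now combine countably many supermartingales. Varying $\rho$ gives an LIL. For bounded increments, varying the slope of a linear boundary gives a smaller range term.

\subsection{Law of the iterated logarithm}

\begin{corollary}\label{cor:lil}
For $a>e$, put $L_{n,a}=2\log\log a+\log\det(I+a^{-1}V_n)$. Almost surely, every sequence $a_n\to\infty$ with $\Lambda_{n,a_n}^2L_{n,a_n}\to0$ satisfies
\[
\limsup_{n\to\infty}\frac{R_{n,a_n}}{\sqrt{L_{n,a_n}}}\le1 .
\]
\end{corollary}

If $\norm{X_n}\le1$, then $\Lambda_{n,a}^2\le1/a$. So this contains the regularised LIL of \cite{janz}, which assumes $\log\det(I+a_n^{-1}V_n)=o(a_n)$.

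\begin{proof}
Fix $q>1$. By the Borel--Cantelli lemma, almost surely the conclusions of Corollary~\ref{cor:bernstein} hold with $\rho=q^j$ and $y=q\log j$ for all large $j$. For large $a$, choose $j$ with $a\le q^j<qa$. Then, for all $n$,
\[
R_{n,a}\le\sqrt q\,R_{n,q^j},\qquad \Lambda_{n,q^j}\le\Lambda_{n,a},\qquad 2(q\log j+\ell_{n,q^j})\le q^2L_{n,a}.
\]
Hence $R_{n,a}\le q^{3/2}\sqrt{L_{n,a}}+q^{5/2}\Lambda_{n,a}L_{n,a}$, and the limsup is at most $q^{3/2}$. Let $q\downarrow1$ along a sequence.
\end{proof}

\subsection{Bernstein inequality for bounded increments}

In the examples behind Proposition~\ref{prop:sharp}, the level $b$ is much smaller than $\norm u\max_i\norm{X_i}$. If the range is instead measured by a bound on the norm, the range term need not be linear in $\ell_n$. The following linear boundary is proved in Section~\ref{sec:proof-bounded}.

\begin{theorem}\label{thm:bounded}
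Suppose that $\norm{X_n}\le1$ almost surely, and let $\rho,\lambda,y>0$. With probability at least $1-e^{-y}$, for all $n$ and all $\norm u\le1$,
\[
\ip{u}{M_n}\le\frac\lambda2v_n(u)+\frac{y+\ell_n}{\lambda}+\frac y3+\sqrt{\frac y2}.
\]
\end{theorem}

\begin{corollary}\label{cor:bounded}
For every $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ with the following property. If $\norm{X_n}\le1$ almost surely, $\rho>0$ and $y\ge0$, then with probability at least $1-e^{-y}$, for all $n$ and all unit vectors $u$,
\[
\ip{u}{M_n}\le\sqrt{2v_n(u)(y+\ell_n+C_\epsilon)}+\Big(\frac13+\epsilon\Big)y+C_\epsilon\log\log\Big(e^e+\frac{1+\ell_n}{\rho}\Big).
\]
\end{corollary}

\begin{proof}
Put $q=1+\epsilon$ and $r(y)=y/3+\sqrt{y/2}$. Apply Theorem~\ref{thm:bounded} with $\lambda_j=q^j/(1+y)$ and $y_j=y+2\log(j+2)$ for every $j\ge0$. The failure probabilities sum to less than $e^{-y}$. Given $\lambda>0$, let $j$ be the least index with $\lambda\le\lambda_j$. The $j$th bound, applied to $(\lambda/\lambda_j)u$, gives
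\[
\ip{u}{M_n}\le\frac\lambda2v_n(u)+\frac{y_j+\ell_n+\lambda_jr(y_j)}{\lambda}.
\]
Choose $K=K(\epsilon)$ so that $2\log2+\lambda_0r(y_0)\le K$ for all $y\ge0$, and $2\log(j+2)\le K+\epsilon q^{j-1}/3$ for all $j\ge1$. If $j\ge1$, then $\lambda>q^{j-1}/(1+y)$. So, whether or not $j=0$,
\[
\ip{u}{M_n}\le\frac\lambda2v_n(u)+\frac{y+\ell_n+K}{\lambda}+\frac{\epsilon(1+y)}3+q\,r(y_j).
\]
Take $\lambda^2=2(y+\ell_n+K)/v_n(u)$. Since $v_n(u)\ge\rho$,
\[
y_j-y=O_\epsilon\Big(\log\log(e^e+y)+\log\log\big(e^e+(1+\ell_n)/\rho\big)\Big).
\]
The terms that are sublinear in $y$ total at most $\epsilon y/3+O_\epsilon(1)$, and the claim follows.
\end{proof}

\begin{remark}[An unbounded remainder is necessary]
Take mutually orthogonal subspaces of dimensions $2^i$, $i\ge1$, each with an orthonormal basis. Let the $X_i$ be independent. With probability $1/2$ let $X_i=0$, and otherwise let $X_i$ be a uniform signed basis vector of the $i$th subspace. Then $N_n=\norm{M_n}^2$ counts the heads in $n$ fair coin tosses, and $\ell_n\le n/(4\rho)$. For $u=M_n/\norm{M_n}$ we have $v_n(u)\le\rho+1/N_n$. So, for any constant $C$, almost surely
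\[
\ip{u}{M_n}-\sqrt{2v_n(u)(C+\ell_n)}\ge\sqrt{N_n}-\sqrt{n/2}-o(1).
\]
The right-hand side is unbounded above by the classical LIL. The last term in Corollary~\ref{cor:bounded} therefore cannot be replaced by a constant.
\end{remark}

\section{Proofs of the supermartingale results}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:bounded} use the stability of a regularised maximiser, with the covariance updated before the increment is revealed. This device comes from online regression \cite{vovk,azoury}; see \cite{rakhlin} for the link between regret and martingale tails. The quadratic majorant in Lemma~\ref{lem:scalar} is in the spirit of Catoni \cite{catoni}.

\subsection{Directional Bennett potential (Theorem~\ref{thm:main})}\label{sec:proof-main}

Let $\mu(dt)=e^t\,dt$ on $(0,\infty)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\psi(c)=\frac{c^2}2+\frac12\int(c-t)_+^2\,\mu(dt),\qquad c\ge0.
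\end{equation}
Our parameters are $\zeta=(\theta,\eta)\in\cH\oplus L^2(\mu;\cH)$ and $s\ge0$. For a bounded positive operator $A$ and $x\in\cH$, define
\begin{align*}
Q_A(\zeta)&=\ip{\theta}{A\theta}+\int\ip{\eta_t}{A\eta_t}\,\mu(dt),\\
\chi(\zeta,s;x)&=\min\Big\{\ip{\theta}{x},\ s,\ \essinf_{t>0}\big(t+\ip{\eta_t}{x}\big)\Big\}\in[-\infty,\infty).
\end{align*}
The function $\chi$ is concave in $(\zeta,s)$. For a finite sequence $\mathbf x=(x_i)$ in $\cH$ and a positive trace-class operator $V$, put
\[
G_{\mathbf x,V}(\zeta,s)=\sum_i\chi(\zeta,s;x_i)-\frac12Q_{V+\rho I}(\zeta)-(1+s)\ell(V),\qquad \Phi(\mathbf x,V)=\sup_{\zeta,\,s}G_{\mathbf x,V}(\zeta,s).
\]
We shall show that
\[
\cZ_n=\exp\Phi\big((X_1,\dots,X_n),V_n\big)
\]
has the required properties. Clearly $\cZ_0=1$.

\paragraph{Domination.}
Given $u\ne0$ and $b,s>0$, take $\theta=su/b$ and $\eta_t=(1-t/s)_+\theta$. On $[0,s]$, the function $t+\ip{\eta_t}{x}$ interpolates linearly between $\ip{\theta}{x}$ and $s$. For $t>s$ it exceeds $s$. Thus $\chi(\zeta,s;x)=(s/b)\min\{\ip{u}{x},b\}$. By \eqref{eq:taylor}, $\frac12Q_{A_n}(\zeta)=\psi(s)v_n(u)/b^2$. Therefore
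\[
\log\cZ_n\ge\frac sb\big(S_n(u,b)-b\ell_n\big)-\frac{v_n(u)}{b^2}\psi(s)-\ell_n.
\]
Taking the supremum over $s$, and then over $u$ and $b$, gives $\cZ_n\ge U_n^1$.

\paragraph{Maximisers and measurability.}
Since $\chi(\zeta,s;x)\le\norm\theta\norm x$, the inequality $G_{\mathbf x,V}(\zeta,s)\ge G_{\mathbf x,V}(0,0)$ forces $\norm\zeta\le2\rho^{-1}\sum_i\norm{x_i}$. Raising $s$ above $\norm\theta\sum_i\norm{x_i}$ changes none of the terms $\chi$. So the supremum may be restricted to a bounded set, locally uniformly in $(\mathbf x,V)$.

Suppose that $\zeta^k\to\zeta$ weakly, $s^k\to s$, $\mathbf x^k\to\mathbf x$ in norm and $V^k\to V$ in trace norm. Then $\ip{\eta^k_\cdot}{x_i^k}\to\ip{\eta_\cdot}{x_i}$ weakly in $L^2(\mu)$. For each $c$, the set $\{q\in L^2(\mu):t+q_t\ge c\text{ a.e.}\}$ is closed and convex, hence weakly closed. Together with weak lower semicontinuity of $Q_{V+\rho I}$, this gives
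\[
\limsup_kG_{\mathbf x^k,V^k}(\zeta^k,s^k)\le G_{\mathbf x,V}(\zeta,s).
\]
By weak sequential compactness, the supremum is attained and $\Phi$ is upper semicontinuous. In particular, $(\cZ_n)$ is adapted.

Replacing $\eta_t$ by zero for $t>s$ does not decrease $\chi$ and does not increase $Q_{V+\rho I}$. We may therefore choose a maximiser $(\zeta,s)$ with
\begin{equation}\label{eq:support}
\eta_t=0\quad\text{for }t>s.
\end{equation}
The function $G_{\mathbf x,V}+\frac12Q_{V+\rho I}$ is concave. Comparing $(\zeta,s)$ with $(1-\lambda)(\zeta,s)+\lambda(\zeta',s')$ and letting $\lambda\downarrow0$ gives
\begin{equation}\label{eq:strong}
G_{\mathbf x,V}(\zeta',s')\le G_{\mathbf x,V}(\zeta,s)-\tfrac12Q_{V+\rho I}(\zeta'-\zeta)\qquad\text{for all }(\zeta',s').
\end{equation}

\paragraph{The one-step estimate.}
We need the following inequality, which places no restriction on the size of $a$ or $\sigma$.

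\begin{lemma}\label{lem:scalar}
Let $s\ge0$, $\sigma>0$, $a,a',c\in\R$ and $q,q'\in L^2(\mu)$. Suppose that $q_t=0$ for $t>s$, that $c\le a'$, and that $c\le t+q'_t$ for almost every $t$. Then
\[
\exp\bigg\{c-\frac{(a'-a)^2+\norm{q'-q}_{L^2(\mu)}^2}{2\sigma^2}\bigg\}\le1+a+\frac{a^2+\norm q_{L^2(\mu)}^2}2+(2-e^{-s})\frac{\sigma^2}2 .
\]
\end{lemma}

\begin{proof}
Put $\kappa=2-e^{-s}$, and define $r,r',H\ge0$ by
\[
r^2=(1+a)^2+\int_0^sq_t^2\,\mu(dt),\qquad r'^2=(1+a')^2+\int_0^sq_t'^2\,\mu(dt),\qquad H=\frac12\int_s^\infty(c-t)_+^2\,\mu(dt).
\]
We first note that
\begin{equation}\label{eq:ec}
e^c\le\tfrac12(1+r'^2)+H.
\end{equation}
For $c\ge0$, this follows from \eqref{eq:taylor}, since $a'\ge c$ and $q_t'^2\ge(c-t)_+^2$. For $c<0$, it follows from $e^c\le e^{\min\{a',0\}}\le1+a'+a'^2/2$.

Let $x=\{\frac12(r'-r)^2+H\}/\sigma^2$. By the triangle inequality and the support condition on $q$, the left-hand side of the lemma is at most $e^{c-x}$. The right-hand side equals $P=\frac12(1+r^2)+\frac12\kappa\sigma^2$. If $x=0$, then $r'=r$ and $H=0$, so \eqref{eq:ec} completes the proof.

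Suppose that $x>0$. The Cauchy--Schwarz inequality gives $r^2+\frac{\kappa}{2x}(r'-r)^2\ge\frac{\kappa}{2x+\kappa}r'^2$. Substituting for $\sigma^2$ and then using \eqref{eq:ec}, we obtain
\[
P\ge\frac12+\frac{\kappa}{2x+\kappa}\Big(e^c-H-\frac12\Big)+\frac{\kappa H}{2x}=\frac{\kappa e^c+x+\kappa^2H/(2x)}{2x+\kappa}.
\]
As $\kappa\ge1$, it now suffices to prove
\begin{equation}\label{eq:goal}
(2x+\kappa)e^{-x}-\kappa\le e^{-c}\Big(x+\frac{H}{2x}\Big).
\end{equation}
The left-hand side is affine in $\kappa$ and nonpositive at $\kappa=2$. Since $\kappa=e^{-s}\cdot1+(1-e^{-s})\cdot2$, it is at most $e^{-s}\{(2x+1)e^{-x}-1\}$. With $\tau=c-s$, we have $e^{-c}H=\frac12\int_0^{\tau_+}w^2e^{-w}\,dw$. So the right-hand side of \eqref{eq:goal} is at least $e^{-s}g(\tau)$, where
\[
g(\tau)=xe^{-\tau}+\frac1{4x}\int_0^{\tau_+}w^2e^{-w}\,dw .
\]
Since $g'(\tau)=e^{-\tau}\{\tau_+^2/(4x)-x\}$, the minimum of $g$ is $g(2x)=\{1-(1+2x)e^{-2x}\}/(2x)$. Finally,
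\[
g(2x)-\big\{(2x+1)e^{-x}-1\big\}=(1+2x)e^{-x}\Big(\frac{\sinh x}{x}-1\Big)\ge0 .
\]
This proves \eqref{eq:goal}.
\end{proof}

Condition on $\cF_{n-1}$, using a regular conditional law for $X_n$. Then $\mathbf x=(X_1,\dots,X_{n-1})$, $V_{n-1}$ and $V_n$ are fixed, and $X_n$ is centred with covariance $W_n$. Let $(\zeta,s)$ maximise $G=G_{\mathbf x,V_n}$ and satisfy \eqref{eq:support}. By \eqref{eq:strong},
\[
\log\cZ_n\le G(\zeta,s)+\sup_{\zeta',\,s'}\Big\{\chi(\zeta',s';X_n)-\tfrac12Q_{A_n}(\zeta'-\zeta)\Big\}.
\]
Put $\sigma=\norm{A_n^{-1/2}X_n}$, $a=\ip{\theta}{X_n}$ and $q_t=\ip{\eta_t}{X_n}$, and define $a',q'$ from $\zeta'$ in the same way. By the Cauchy--Schwarz inequality,
\[
(a'-a)^2+\norm{q'-q}_{L^2(\mu)}^2\le\sigma^2Q_{A_n}(\zeta'-\zeta).
\]
Apply Lemma~\ref{lem:scalar} with $c=\chi(\zeta',s';X_n)$ whenever this is finite. Since $2-e^{-s}\le1+s$, we get
\[
\cZ_n\le e^{G(\zeta,s)}\Big(1+\ip{\theta}{X_n}+\tfrac12Q_{X_n\otimes X_n}(\zeta)+\tfrac12(1+s)\norm{A_n^{-1/2}X_n}^2\Big).
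\]
This also holds when $X_n=0$, as $\chi(\zeta',s';0)=0$. Taking conditional expectations and using \eqref{eq:logdet},
\begin{align*}
\E[\cZ_n\mid\cF_{n-1}]&\le\exp\Big\{G(\zeta,s)+\tfrac12Q_{W_n}(\zeta)+(1+s)(\ell_n-\ell_{n-1})\Big\}\\
&=\exp G_{\mathbf x,V_{n-1}}(\zeta,s)\le\cZ_{n-1}.
\end{align*}
This proves Theorem~\ref{thm:main}. Since also $2-e^{-s}\le2$, the factor $1+s$ may be replaced by $2$ throughout, which proves Remark~\ref{rem:noshift}.\qed

\subsection{Ellipsoidal potential (Theorem~\ref{thm:ellipsoid})}\label{sec:proof-ellipsoid}

For $\beta>0$, let $H_\beta(x)=\beta^{-2}h(\beta\sqrt x)$ and $F_\beta(z)=\exp H_\beta(\norm z^2)$. After rescaling, the two lemmas in \cite[\S5.1]{janz} state that, for all $z\in\cH$,
\begin{gather}
F_\beta(z+\xi)\le P_\beta:=\big(1+\tfrac12\norm\xi^2\big)F_\beta(z)+\big(1+\tfrac12\ip{z}{\xi}\big)\ip{\nabla F_\beta(z)}{\xi}\quad\text{if }\norm\xi\le\beta,\label{eq:J1}\\
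\big(1+\tfrac12\tr\Omega\big)F_\beta(z)+\tfrac12\ip{\nabla F_\beta(z)}{\Omega z}\le\det(I-\Omega)^{-1/2}F_\beta\big((I-\Omega)^{-1/2}z\big),\label{eq:J2}
\end{gather}
where $\Omega$ is any positive trace-class operator with $\norm\Omega_{\rm op}<1$. We extend \eqref{eq:J1} by showing that
\begin{equation}\label{eq:extend}
F_\sigma(z+\xi)\le P_\beta\qquad\text{if }\sigma:=\norm\xi>\beta.
\end{equation}

The quantity $2H_\beta'(x)=\log(1+\beta\sqrt x)/(\beta\sqrt x)$ lies in $(0,1]$ and is nonincreasing in both $x$ and $\beta$. As $H_\beta(0)=0$, the function $H_\beta$ is concave, subadditive and nonincreasing in $\beta$. With $\omega=2H_\beta'(\norm z^2)$ and $p=\ip{z}{\xi}$,
\[
P_\beta=F_\beta(z)\big\{1+\sigma^2/2+\omega(p+p^2/2)\big\}.
\]
If $p\ge0$, then $P_\beta\ge P_\sigma$, and \eqref{eq:extend} follows from \eqref{eq:J1} with $\sigma$ in place of $\beta$.

Let $p<0$. Then $e^{\omega p}\le1+\omega(p+p^2/2)$, so $P_\beta\ge F_\beta(z)(e^{\omega p}+\sigma^2/2)$. Write $\norm{z+\xi}^2=x+\sigma^2$, where $x=\norm z^2+2p$. The case $z=0$ of \eqref{eq:J1} gives $\exp H_\sigma(t)\le1+t/2$ for $0\le t\le\sigma^2$. If $x\ge0$, subadditivity and concavity give
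\[
F_\sigma(z+\xi)\le e^{H_\beta(x)}(1+\sigma^2/2)\le F_\beta(z)e^{\omega p}(1+\sigma^2/2)\le P_\beta.
\]
If $x<0$, we use $H_\beta(\norm z^2)\ge\omega\norm z^2/2$ to obtain
\[
F_\sigma(z+\xi)\le1+(x+\sigma^2)/2\le e^{\omega x/2}+\sigma^2/2\le P_\beta .
\]
This proves \eqref{eq:extend}.

Now take $\beta=\beta_{n-1}$, $z=A_n^{-1/2}M_{n-1}$ and $\xi=A_n^{-1/2}X_n$. By \eqref{eq:J1} and \eqref{eq:extend}, $F_{\beta_n}(z+\xi)\le P_\beta$. The conditional expectation of $P_\beta$ is the left-hand side of \eqref{eq:J2} with $\Omega=\Omega_n$. Since $\norm{(I-\Omega_n)^{-1/2}z}=R_{n-1}$, the identity in \eqref{eq:logdet} gives
\[
\E\big[e^{H_{\beta_n}(R_n^2)}\mid\cF_{n-1}\big]\le e^{\ell_n-\ell_{n-1}}e^{H_{\beta_{n-1}}(R_{n-1}^2)}.
\]
As $\ell_n$ is predictable, this is the supermartingale property.\qed

\subsection{Bounded increments (Theorem~\ref{thm:bounded})}\label{sec:proof-bounded}

Put $g=\sqrt{y/2}$, and define $s,c,\gamma>0$ by
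\[
\frac1s=\frac13+\frac1\lambda+\frac1{4g},\qquad c=\frac\lambda s,\qquad\gamma=\frac gs .
\]
Then $2/c+1/(2\gamma)=2(1-s/3)\le1/\phi(s)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:split}
\phi(s)(a+d)^2\le\frac c2a^2+2\gamma d^2,\qquad a,d\in\R.
\end{equation}
Let
\[
f_n(m)=\max_{\norm\theta\le s}\Big\{\ip{\theta}{m}-\frac c2v_n(\theta)-\frac\gamma2\norm\theta^2\Big\}.
\]
We claim that $\exp\{f_n(M_n)-\ell_n/c\}$ is a supermartingale. Condition on $\cF_{n-1}$ and let $\theta$ attain $f_n(M_{n-1})$. Write
\[
a=\ip{\theta}{X_n},\qquad d=f_n(M_n)-f_n(M_{n-1})-a,\qquad\tau=\norm{A_n^{-1/2}X_n}^2/c .
\]
Then $d\ge0$, and $a+d\le s$ because $f_n$ is $s$-Lipschitz. Strong concavity, as in \eqref{eq:strong}, and $\norm{X_n}\le1$ give
\[
d\le\sup_{\Delta\in\cH}\Big\{\ip{\Delta}{X_n}-\frac c2v_n(\Delta)-\frac\gamma2\ip{\Delta}{X_n}^2\Big\}=\frac{\tau}{2(1+\gamma\tau)}.
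\]
In particular $2d\le\tau$, and hence $d+2\gamma d^2\le d(1+\gamma\tau)\le\tau/2$. By \eqref{eq:split},
\[
e^{a+d}\le1+a+d+\phi(s)(a+d)^2\le1+a+\frac c2a^2+\frac\tau2 .
\]
By \eqref{eq:logdet}, the conditional expectation of the right-hand side is at most $\exp\{\frac c2\ip{\theta}{W_n\theta}+(\ell_n-\ell_{n-1})/c\}$. Since $f_n(M_{n-1})+\frac c2\ip{\theta}{W_n\theta}\le f_{n-1}(M_{n-1})$, the claim follows.

The initial value is one, so Ville's inequality gives $f_n(M_n)\le y+\ell_n/c$ for all $n$ with probability at least $1-e^{-y}$. Evaluating the objective at $su$ and dividing by $s$ yields
\[
\ip{u}{M_n}\le\frac\lambda2v_n(u)+\frac g2+\frac{\ell_n}\lambda+y\Big(\frac13+\frac1\lambda+\frac1{4g}\Big).
\]
As $g/2+y/(4g)=\sqrt{y/2}$, this is the stated bound.\qed

\appendix

\section{Counterexamples for Proposition~\ref{prop:sharp}}\label{app:sharp}

Let $e_0,e_1,\dots$ be orthonormal, and let $\xi_i,\xi_i'$ be independent uniform signs. Both examples use the steps
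\begin{equation}\label{eq:steps}
\epsilon\,\xi_i\,\mathbf e+\sigma\,\mathbf 1\{\xi_i=1\}\,\xi_i'\,e_i,\qquad i=1,\dots,n,
\end{equation}
where $\mathbf e=\pm e_0$. The $i$th step is centred, with covariance $\epsilon^2e_0\otimes e_0+\frac12\sigma^2e_i\otimes e_i$.

\subsection{Proof of part (i)}

\paragraph{Reduction to a moment inequality.}
Consider a martingale with horizon $N$ and finitely many possible paths. Write $M=M_N$, $V=V_N$ and $B=\max_i\ip{M}{X_i}_+$. Multiply the martingale by $\delta>0$, and evaluate its potential at $u=\delta M$ and $b=\delta^2B$, passing to the limit if either vanishes. The bound $h(x_+)\ge bx-\psi(b)$ gives
\[
\log U_N^\alpha\ge\delta^2\norm M^2-\phi(\delta^2B)\big(\delta^2\norm M^2+\delta^4\ip{M}{VM}\big)-(1+\alpha\delta^2B)\,\ell(\delta^2V).
\]
Expand in $\delta$, using $\phi(s)=\frac12+\frac s6+O(s^2)$ and $\E\norm M^2=\E\tr V$. This yields $\E U_N^\alpha\ge1+\delta^4(\Gamma-\Pi)+O(\delta^6)$, where
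\[
\Gamma=\E\Big[\tfrac18(\norm M^2-\tr V)^2-\tfrac12\ip{M}{VM}+\tfrac14\tr(V^2)\Big],\qquad
\Pi=\E\Big[B\Big(\tfrac16\norm M^2+\tfrac\alpha2\tr V\Big)\Big].
\]
It is enough to arrange that $\Gamma>\Pi$. Expanding one step at a time shows that
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_i\E\Big[\tfrac12\ip{M_{i-1}}{X_i}\norm{X_i}^2+\tfrac18\big(\norm{X_i}^2-\tr W_i\big)^2-\tfrac14\tr(W_i^2)\Big].
\end{equation}

\paragraph{Construction.}
Fix $J\in\mathbb N$ and $T>0$, and let $n\to\infty$. A \emph{move along $x$} is a simple random walk with steps $\pm x/n$, run until its displacement is $\pm x$. The final sign is uniform and independent of the duration $\tau$. The variable $\tau/n^2$ has mean one and moments bounded uniformly in $n$. The move adds $\norm x^2\tau/n^2$ to $\tr V$. For bounded $x$, it contributes $O(n^{-2})$ to \eqref{eq:Gamma}.

The martingale has three stages.
\begin{enumerate}
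\item Move along $e_0$, and call the resulting position $\mathbf e$.
\item Take the steps \eqref{eq:steps} with $\epsilon=n^{-3/4}$ and $\sigma^2=2T/n$. The position becomes $(1+\nu)\mathbf e+Y$, where $\nu=\epsilon\sum_i\xi_i$ and $Y\perp\mathbf e$. Here $\nu\to0$ in every $L^p$ with $p<\infty$, $\norm Y^2\le2T$ and $\E\norm Y^2=T$.
\item For $j=0,\dots,J-1$, move along $2^j\mathbf e-Y/J$. Stop for good after the first move that ends with a negative sign.
\end{enumerate}
For fixed $n$, the martingale is bounded and its duration has all moments. So $\Gamma$ and $\Pi$, computed at the terminal time, are the limits of their values at deterministic horizons $N\to\infty$. It suffices to compare the terminal values.

In stage 2, the first term of \eqref{eq:Gamma} has conditional expectation $\epsilon\sigma^2\ip{M_{i-1}}{\mathbf e}/4$, and $\E\ip{M_{i-1}}{\mathbf e}=1$. The other two terms are $O(n^{-2})$ at each step. Hence $\Gamma=\epsilon T/2+O(1/n)$, and $\Gamma/\epsilon\to T/2$.

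Let $E$ be the event that all $J$ moves in stage 3 end with a positive sign, so that $\Pb(E)=2^{-J}$. On $E$ we have $M=(2^J+\nu)\mathbf e$. Off $E$ we have $M=\nu\mathbf e+zY$ for some $z\in[0,2]$. In either case,
\[
B\le\epsilon\big(2^J\mathbf 1_E+|\nu|\big)+O\big((1+|\nu|)/n\big).
\]
Moreover, $\E[\tr V\mid E]=1+T+\sum_{j<J}4^j+T/J+o(1)$. Therefore
\[
\limsup_{n\to\infty}\frac\Pi\epsilon\le\frac{4^J}6+\frac\alpha2\Big(1+\sum_{j<J}4^j+T+\frac TJ\Big)\le4^J+\frac{\alpha T}2\Big(1+\frac1J\Big).
\]
Choose $J$ with $\alpha(1+1/J)<1$, and then $T$ so large that the right-hand side is below $T/2$. Taking $n$ large, then $N$ large and then $\delta$ small gives $\E U_N^\alpha>1$.\qed

\subsection{Proof of part (ii)}

Let $X_1,\dots,X_n$ be the steps \eqref{eq:steps} with $\mathbf e=e_0$, $\epsilon^2=y/n$ and $\sigma^2=2/\sqrt n$. With $Z_n=n^{-1/2}\sum_i\xi_i$,
\[
R_n^2=\frac{y}{1+y}Z_n^2+\frac{\sqrt n+Z_n}{1+n^{-1/2}},\qquad 2\ell_n=\log(1+y)+n\log(1+n^{-1/2}).
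\]
Take $u=A_n^{-1}M_n$ and $b=(|Z_n|+2)/\sqrt n$. Then $\ip{u}{X_i}\le b$ for all $i$, so $S_n(u,b)=v_n(u)=R_n^2$. Since $R_n\sqrt{2(y+\ell_n)}\le R_n^2/2+y+\ell_n$, the event in part (ii) occurs whenever
\[
R_n^2-2\ell_n-2b(Dy+C\ell_n)>2y .
\]
As $n\to\infty$, the left-hand side converges in law to $f(Z)$, where $Z$ is standard normal and
\[
f(z)=\frac{y}{1+y}z^2+z-\frac12-\log(1+y)-C(|z|+2).
\]
The function $f$ is increasing on $[0,\infty)$. With $c=(1-C)/4$, we have $f(\sqrt{2y}-c)=2y+2c\sqrt{2y}-O(\log y)$, which exceeds $2y$ for large $y$. The lower limit of the probability as $n\to\infty$ is then at least $\Pb(Z\ge\sqrt{2y}-c)$. Since $e^y\,\Pb(Z\ge\sqrt{2y}-c)\to\infty$ as $y\to\infty$, the claim follows.\qed

\end{document}
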